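\documentclass[a4paper,10pt]{article}
\usepackage{times,amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{{}_2F_1}

\begin{document}

\begin{center}
{\Large\bf The Closed-Form Green Function of the Schr\"odinger Equation with the Trigonometric Rosen-Morse Potential on the Sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{flushleft}
{\bf Abstract:}
The trigonometric Rosen-Morse potentials with parameters $a,a+1,a+2,\dots$ are the partial waves of the Coulomb problem on the sphere $S^d$, $d=2a+3$. We sum all these partial waves in closed form, for every real $a\ge-1/2$, every coupling and every energy off the spectrum. The Green function is a single hypergeometric integral, or an explicit series, and depends only on the distance of the two points and the sum of their distances to the center. On $S^3$ it is built from the two $S$-wave solutions alone. The formula yields
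(i) an addition theorem for the Romanovski polynomials in the wave functions,
(ii) a two-sided comparison of the heat kernel with the free one, valid for all times and points and with optimal constants,
(iii) the monotone decrease of the density of every filled shell, which holds precisely for $d\ge3$.
\end{flushleft}

\section{Introduction}

Knowing the wave functions in each partial wave is less than knowing the Green function, which requires their sum. For the hydrogen atom the sum was found by Hostler and Pratt \cite{HP}, and Hostler treated other dimensions \cite{Hostler}. Their result depends on the two points only through $r+r'$ and $|{\bf r}-{\bf r}'|$. This is the quantum form of Lambert's theorem on Kepler orbits \cite{KKK}. It gives closed expressions for sums over degenerate shells \cite{Blinder,Chibisov}.

Compean and Kirchbach \cite{CK} solved the one-dimensional Schr\"odinger equation with the trigonometric Rosen-Morse (tRM) potential in real polynomials, later identified as those of Romanovski \cite{Raposo}. They gave the normalization for $a=0$ and discussed a three-dimensional version at zero angular momentum. The same equation is the radial equation of Schr\"odinger's Coulomb problem on the sphere \cite{Schr}, whose hidden symmetry \cite{Higgs}, radial path integral \cite{BIJ} and separated eigenfunctions \cite{KMP} are known. More recent work covers rational extensions \cite{Quesne}, ladder relations \cite{VK}, and the connection coefficients between the two endpoints \cite{CV}. These solutions are given mode by mode, and we know of no closed form for their sum at nonzero coupling.

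Albouy and Zhao \cite{AZ} proved that the classical Lambert theorem survives on the sphere. Here we prove its exact quantum counterpart by computing the full Green function in every dimension. The spectrum and the normalized wave functions of Ref.~\cite{CK} are contained in its poles and residues. The main tool is a product formula of Burchnall and Chaundy \cite{BC}.

Section 2 introduces the variables. Section 3 derives the Green function and the addition theorem, and Section 4 the bounds that follow from them. Special cases are discussed in Section 5.

\section{The geometry of the trigonometric Rosen-Morse potential}

For $q\ge1/2$ and real $b$ let
\begin{equation}
h_q=-\frac{d^2}{dz^2}+q(q-1)\csc^2z-2b\cot z,\qquad 0<z<\pi ,
\end{equation}
with wave functions behaving as $\sin^qz$ at both ends. We write $g_q(r,r')$ for the kernel of $(h_q-\epsilon)^{-1}$ and put $p=a+1$. Then $h_p$ is the operator of Ref.~\cite{CK}, with levels
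\begin{equation}
\epsilon_n=(n+a)^2-\frac{b^2}{(n+a)^2},\qquad n\ge1 .
\end{equation}
On the unit sphere $S^d$, $d=2p+1\ge2$, let $r$ be the distance to a center $o$ and let
\begin{equation}
H=-\Delta+p^2-2b\cot r .
\end{equation}
On functions $\sin^{-p}r\,R(r)$ times a spherical harmonic of degree $l$, $H$ acts as $h_{p+l}$. The potential lies in $L^\gamma$ for some $\gamma>d/2$, hence in the Kato class. We use the standard consequences \cite{Simon}: the heat kernel is positive and jointly continuous, and the Green function is continuous off the diagonal.

Take two points $x,y$ at distances $r,r'$ from $o$. Let $\xi$ be the cosine of the angle between them at $o$, and $\rho$ their distance, so that $\cos\rho=\cos r\cos r'+\xi\sin r\sin r'$. Our variables are
\begin{equation}
\sigma=r+r',\qquad w=\cos\rho-\cos\sigma=(1+\xi)\sin r\sin r' .
\end{equation}
They range over $\rho\le\sigma\le2\pi-\rho$, that is, over $0\le\sigma\le2\pi$, $0\le w\le1-\cos\sigma$. This range is the same in every dimension, since each value is attained by two points on one meridian at distances $r_\pm=(\sigma\pm\rho)/2$ from $o$. In particular $w=2\sin r_+\sin r_-$.

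Let $C_l(\xi)$ be the Gegenbauer polynomials with $C_l(1)=1$, orthogonal for the probability measure $d\nu\propto(1-\xi^2)^{p-1}d\xi$ on $[-1,1]$. The numbers $m_l=1/\!\int C_l^2\,d\nu$ are $m_0=1$ and $m_l=(2l+2p-1)(2p)_{l-1}/l!$. With $\Omega=2\pi^{p+1/2}/\Gamma(p+\frac12)$, the area of $S^{d-1}$, the kernel of $(H-\epsilon)^{-1}$ has the expansion
\begin{equation}
G_p=\frac{1}{\Omega\,(\sin r\sin r')^p}\sum_{l=0}^\infty m_l\,g_{p+l}(r,r')\,C_l(\xi).
\label{pw}
\end{equation}
When $2p$ is not an integer we take this sum, for $r\ne r'$, as the definition of $G_p$.

\section{Exact Green function and addition theorem}

We shall write down a power series in $w$ whose coefficients are one-dimensional tRM solutions taken at the point $\sigma$, and then show that its Gegenbauer coefficients are those of Eq.~(\ref{pw}).

\paragraph{One-dimensional solutions.}
The facts in this paragraph are known in equivalent forms \cite{BIJ,VK,CV}. We recall them to fix the constants. Write
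\begin{equation}
\epsilon=s^2-\eta^2,\qquad b=s\eta ,
\end{equation}
so that $s^2$ and $-\eta^2$ are the roots of $X^2-\epsilon X-b^2$. For real $\epsilon$ we take $s\ge0$ and $\eta$ real. The substitution $R=\sin^qz\,f$ turns $h_qR=\epsilon R$ into
\begin{equation}
f''+2q\cot z\,f'+(\epsilon-q^2+2b\cot z)f=0 .
\label{ode}
\end{equation}
Let $f_q$ be the solution analytic at $z=0$ with $f_q(0)=1$. It is analytic on $(-\pi,\pi)$ and entire in $\epsilon$. By periodicity, the solution regular at $\pi$ is $f_q(z-\pi)$. Near $z=0$,
\begin{equation}
f_q(z)=\e^{(-\eta+i(s-q))z}\,\F\big(q-s,\,q-i\eta;\,2q;\,1-\e^{-2iz}\big).
\label{hyp}
\end{equation}
In Euler's integral for this function take $(1-\e^{-2i(1-\tau)z})/(1-\e^{-2iz})$ as the integration variable. For $|{\rm Re}\,s|<q$ and $-\pi<z<\pi$ this gives
\begin{equation}
f_q(z)=\frac{\Gamma(2q)}{\Gamma(q+s)\Gamma(q-s)}\,\frac{z}{\sin z}\int_0^1A^{q-1+s}B^{q-1-s}\,\e^{\eta z(1-2\tau)}\,d\tau ,
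\label{euler}
\end{equation}
where
\begin{equation}
A=\frac{\sin\tau z}{\sin z},\qquad B=\frac{\sin(1-\tau)z}{\sin z},\qquad 0\le AB\le\frac{1}{2(1+\cos z)} .
\label{AB}
\end{equation}
Define
\begin{equation}
\Pi_q=\Gamma(q+s)\Gamma(q-s)\Gamma(q+i\eta)\Gamma(q-i\eta),\qquad
Y_q(\sigma)=\frac{\Pi_q}{\Gamma(q)\Gamma(2q)}\,f_q(\sigma-\pi).
\end{equation}
Being symmetric in the two roots, $\Pi_q$ is a meromorphic function of $\epsilon$. Its poles are the levels of $h_q$.

The function $(f_q'+bf_q/q)/\sin z$ solves Eq.~(\ref{ode}) with $q+1$ in place of $q$. It is analytic at $z=0$, with value $(q^2-s^2)(q^2+\eta^2)/(q^2(2q+1))$. Since $\Pi_{q+1}=(q^2-s^2)(q^2+\eta^2)\Pi_q$, we get
\begin{equation}
Y_q'+\frac bq\,Y_q=-2\sin\sigma\,Y_{q+1} .
\label{ladder}
\end{equation}

For $0\le s<q$ and $q>1/2$, let $z\to-\pi$ in Eq.~(\ref{euler}) and use
\[
\int_0^\pi\sin^{2q-2}t\;\e^{\eta(2t-\pi)}dt=\frac{\pi\,\Gamma(2q-1)}{4^{q-1}\Gamma(q+i\eta)\Gamma(q-i\eta)} .
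\]
This shows that the Wronskian of $\sin^qz\,f_q(z-\pi)$ and $\sin^qz\,f_q(z)$ is $\pi\Gamma(2q)^2/(4^{q-1}\Pi_q)$. The value extends to $q=1/2$ by continuity and to all $\epsilon$ by analyticity. Hence
\begin{equation}
g_q(r,r')=\frac{4^{q-1}\Gamma(q)}{\pi\,\Gamma(2q)}\,(\sin r\sin r')^q\,f_q(r)\,Y_q(r'),\qquad r\le r' .
\label{radial}
\end{equation}

\paragraph{The sum of all partial waves.}
\begin{quote}
{\bf Result 1.} Let $p\ge1/2$, let $b$ be real, and let $\epsilon$ be any complex number other than the $\epsilon_n$. For $r\neq r'$ the sum (\ref{pw}) converges and depends only on $\sigma$ and $\rho$:
\begin{equation}
G_p=\frac{1}{4\pi^{p+1}}\sum_{k=0}^\infty\frac{(2w)^k}{k!}\,Y_{p+k}(\sigma).
\label{main}
\end{equation}
If $|{\rm Re}\,s|<p$, in particular for all real $\epsilon<\epsilon_1$, then with $z=\sigma-\pi$
\begin{align}
G_p={}&\frac{\Gamma(p+i\eta)\Gamma(p-i\eta)}{4\pi^{p+1}\Gamma(p)}\,\frac{z}{\sin z}\int_0^1A^{p-1+s}B^{p-1-s}\,\e^{\eta z(1-2\tau)}\nonumber\\
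&\qquad\times\F(p+i\eta,\,p-i\eta;\,p;\,2wAB)\,d\tau .
\label{integral}
\end{align}
For integer $d=2p+1$ these formulas give the Green function of $H$ at all $x\ne y$.
\end{quote}

The proof has three steps. Denote the series in Eq.~(\ref{main}) by $K$.

{\it Convergence.} By Eq.~(\ref{euler}), the integral for $Y_{p+k}$ is that for $Y_p$ with the extra factor $(AB)^k(p+i\eta)_k(p-i\eta)_k/(p)_k$. By Eq.~(\ref{AB}), $2|w|AB\le|w|/(1-\cos\sigma)$. So for $|w|<1-\cos\sigma$ we may sum under the integral, and $K$ equals the right side of Eq.~(\ref{integral}). For general $\epsilon$ the same estimate applies to the terms with $p+k>|{\rm Re}\,s|$. It is locally uniform in $\epsilon$ and persists in a small complex neighborhood of $(\sigma,w)$. Thus $K$ is meromorphic in $\epsilon$ and analytic in $(\sigma,w)$ for $0<\sigma<2\pi$, $|w|<1-\cos\sigma$. This region contains all configurations with $\rho>0$.

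{\it A product formula.} The identity of Burchnall and Chaundy \cite{BC}, \cite[Eq.~15.16.3]{DLMF} states that
\begin{align*}
\F(\alpha_1,\alpha_2;\gamma;X)\,\F(\alpha_1,\alpha_2;\gamma;X')={}&\sum_{j=0}^\infty\frac{(\alpha_1)_j(\alpha_2)_j(\gamma-\alpha_1)_j(\gamma-\alpha_2)_j}{(\gamma)_j(\gamma)_{2j}\,j!}(XX')^j\\
&\times\F(\alpha_1+j,\alpha_2+j;\gamma+2j;X+X'-XX')
\end{align*}
when $|X|$, $|X'|$ and $|X+X'-XX'|$ are less than $1$. Take the parameters of Eq.~(\ref{hyp}), $X=1-\e^{-2ir}$ and $X'=1-\e^{-2i(r'-\pi)}$. Then
\[
X+X'-XX'=1-\e^{-2i(\sigma-\pi)},\qquad XX'\,\e^{i(\sigma-\pi)}=4\sin r\sin r' ,
\]
and the product of the four Pochhammer symbols in the numerator is $\Pi_{q+j}/\Pi_q$. For $(r,r')$ near $(0,\pi)$ the identity therefore reads
\begin{equation}
f_q(r)\,Y_q(r')=\sum_{j=0}^\infty\frac{(q)_j}{(2q)_j\,j!}\,(4\sin r\sin r')^j\,Y_{q+j}(r+r').
\label{product}
\end{equation}
We have $(q)_j/(2q)_j\le1$, and $2\sin r\sin r'=\cos(r'-r)-\cos\sigma<1-\cos\sigma$ for $r<r'$. By the first step the right side is analytic on the connected set $0\le r<r'\le\pi$. So Eq.~(\ref{product}) holds on all of it.

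{\it Projection on the partial waves.} The Rodrigues formula for $C_l$ and $l$ integrations by parts give
\[
\int\Big(\frac{1+\xi}{2}\Big)^kC_l\,d\nu=\frac{k!\,(p)_k}{(k-l)!\,(2p)_{k+l}}\qquad(k\ge l),
\]
and zero for $k<l$. Fix $r<r'$ and insert $2w=4\sin r\sin r'\,(1+\xi)/2$ into $K$. Put $q=p+l$ and $k=l+j$, so that $(p)_k=(p)_l(q)_j$ and $(2p)_{k+l}=(2p)_{2l}(2q)_j$. The sum over $j$ is then exactly Eq.~(\ref{product}), and
\[
\int K\,C_l\,d\nu=\frac{(4\sin r\sin r')^l}{4\pi^{p+1}}\frac{(p)_l}{(2p)_{2l}}\,f_q(r)Y_q(r')
=\frac{\Gamma(2p)}{(4\pi)^p\,\Gamma(p)}\,\frac{g_q(r,r')}{(\sin r\sin r')^p},
\]
where we used Eq.~(\ref{radial}). By the duplication formula the last constant is $1/\Omega$. Since $K$ is analytic in $\xi$ near $[-1,1]$, its Gegenbauer series converges uniformly to it, and that series is Eq.~(\ref{pw}). For integer $d$ the equality extends to all $x\ne y$ by continuity. This proves Result 1.

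Two differential relations can be read off Eq.~(\ref{main}). The first is immediate. The second follows from Eq.~(\ref{ladder}), because the $\sigma$ derivative at fixed $\rho$ is $\partial_\sigma+\sin\sigma\,\partial_w$:
\begin{align}
\frac{\partial G_p}{\partial w}\Big|_\sigma&=2\pi\,G_{p+1},\label{dim}\\
\frac{\partial G_p}{\partial\sigma}\Big|_\rho&=-b\int_0^1\tau^{p-1}\,G_p(\sigma,\tau w)\,d\tau .\label{sig}
\end{align}

\paragraph{The case $a=0$.}
On $S^3$ no sum or integral remains. Apply Eqs.~(\ref{radial}) and (\ref{product}) with $q=1$ at the points $r_-<r_+$. Since $4\sin r_+\sin r_-=2w$,
\[
g_1(r_-,r_+)=\frac1{4\pi}\sum_{j=0}^\infty\frac{(2w)^{j+1}}{(j+1)!}\,Y_{1+j}(\sigma).
\]
The $w$ derivative of the right side is $2\pi G_1$. As $\partial_w=-(\sin\rho)^{-1}\partial_\rho$ at fixed $\sigma$, we obtain the spherical counterpart of the Hostler-Pratt formula.

\begin{quote}
{\bf Result 2.} Let $\varphi(z)=\sin z\,f_1(z)$ and $\chi(z)=\sin z\,f_1(z-\pi)$ be the $S$-wave solutions regular at $0$ and at $\pi$. The Green function on $S^3$ is
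\begin{equation}
G_1=\Pi_1\,\frac{\varphi'(r_-)\chi(r_+)-\varphi(r_-)\chi'(r_+)}{4\pi^2\sin\rho},\qquad
\Pi_1=\frac{\pi s}{\sin\pi s}\,\frac{\pi\eta}{\sinh\pi\eta}.
\label{S3}
\end{equation}
In every odd dimension it is $G_p=(\partial_w/2\pi)^p\,g_1(r_-,r_+)$, the derivatives being taken at fixed $\sigma$.
\end{quote}

\paragraph{The residues.}
Now fix a level $\epsilon_n$, and put $N=n-1$, $s=p+N$, $\eta=b/s$. For $q=p,\dots,p+N$ the series (\ref{hyp}) terminates, and
\begin{equation}
f_q(z)=\e^{-\eta z}\sin^{s-q}z\;{\cal R}_{s-q}(\cot z).
\label{rom}
\end{equation}
Here ${\cal R}_m$ is the monic Romanovski polynomial of degree $m$ with the parameters $\alpha=2\eta$, $\beta=1-s$ of Ref.~\cite{CK}. In particular $f_q(z-\pi)=(-1)^{s-q}\e^{\pi\eta}f_q(z)$.

The pole of $Y_q$ at $\epsilon_n$ comes from $\Gamma(q-s)$, and $d\epsilon/ds=2(s^2+\eta^2)/s$. The residue of Eq.~(\ref{radial}) thus gives the normalized wave functions $R_q=c_q\sin^qz\,f_q$, with
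\begin{equation}
c_q^2=\frac{2^{2q-1}(s^2+\eta^2)\,\e^{\pi\eta}\,\Gamma(s+q)\,|\Gamma(q+i\eta)|^2}{\pi s\,(s-q)!\,\Gamma(2q)^2}.
\label{norm}
\end{equation}
Equivalently, the polar part of $Y_q$ is $2\sqrt\pi\,\Gamma(q+\frac12)\,c_q^2f_q/(\epsilon_n-\epsilon)$. For $q>s$ there is no pole. Taking residues in Result 1 now gives the kernel $P_n$ of the projector on the $n$th shell.

\begin{quote}
{\bf Result 3.} For every real $p\ge1/2$,
\begin{align}
\Omega\,P_n&=\sum_{l=0}^Nm_l\,\frac{R_{p+l}(r)R_{p+l}(r')}{(\sin r\sin r')^p}\,C_l(\xi)\nonumber\\
&=\sum_{k=0}^N\frac{(p+\frac12)_k}{k!}\,c_{p+k}^2\,(2w)^kf_{p+k}(r+r').
\label{shell}
\end{align}
With $\zeta=\cot r$ and $\zeta'=\cot r'$ this is the addition theorem
\begin{align}
&\sum_{l=0}^Nm_l\,c_{p+l}^2\,{\cal R}_{N-l}(\zeta)\,{\cal R}_{N-l}(\zeta')\,C_l(\xi)\nonumber\\
&\quad=\sum_{k=0}^N\frac{(p+\frac12)_k}{k!}\,c_{p+k}^2\,(2+2\xi)^k(\zeta+\zeta')^{N-k}\,{\cal R}_{N-k}\Big(\frac{\zeta\zeta'-1}{\zeta+\zeta'}\Big).
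\label{add}
\end{align}
\end{quote}

To pass from Eq.~(\ref{shell}) to Eq.~(\ref{add}), insert Eq.~(\ref{rom}) and cancel $\e^{-\eta\sigma}(\sin r\sin r')^N$. At $\xi=-1$ only the term $k=0$ survives, and Eq.~(\ref{add}) is Bateman's bilinear sum \cite{Koorn} for Jacobi polynomials with complex parameters.

For $a=0$, Eq.~(\ref{norm}) gives $c_1^2=4b(n^4+b^2)/(n^3(1-\e^{-2\pi b/n}))$, in agreement with Ref.~\cite{CK}. The residue of Eq.~(\ref{S3}) expresses all $n^2$ states of a shell through its $S$ wave $R=R_1$:
\begin{equation}
P_n=\frac{R'(r_-)R(r_+)-R(r_-)R'(r_+)}{4\pi\sin\rho}.
\end{equation}
The two lowest shells on $S^3$, each with its own $c_1$, are
\begin{equation}
P_1=\frac{c_1^2}{4\pi}\,\e^{-b\sigma},\qquad
P_2=\frac{c_1^2}{4\pi}\,\e^{-b\sigma/2}\Big[\cos\sigma-\frac b2\sin\sigma+\Big(1+\frac{b^2}{4}\Big)w\Big].
\end{equation}

\section{Sharp bounds on the heat kernel and the shell densities}

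Taking residues shows that Eqs.~(\ref{dim}) and (\ref{sig}) also hold for the projectors, those of dimensions $d$ and $d+2$ being taken at the same energy. We draw two consequences.

\paragraph{The heat kernel.}
Let $d\ge2$ be an integer, $U_t$ the kernel of $\e^{-tH}$, and $U^0_t$ the same kernel at $b=0$. By Mercer's theorem $U_t=\sum_n\e^{-t\epsilon_n}P_n$ converges uniformly, on $S^d$ and likewise on $S^{d+2}$. So $U_t$ depends only on $(\sigma,\rho)$. It also obeys Eqs.~(\ref{dim}) and (\ref{sig}), because the differentiated series converge uniformly.

\begin{quote}
{\bf Result 4.} Let $b>0$ and $\mu=b/p$. For all $t>0$ and all $x,y\in S^d$,
\begin{equation}
-\mu\le\frac{\partial\log U_t}{\partial\sigma}\Big|_\rho<0 ,
\label{grad}
\end{equation}
and
\begin{equation}
1\le\e^{\mu(r+r')-\mu^2t}\,\frac{U_t(x,y)}{U^0_t(x,y)}\le\e^{2\pi\mu}.
\label{heat}
\end{equation}
Neither constant in Eq.~(\ref{heat}) can be improved.
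\end{quote}

The heat kernel of $S^{d+2}$ is positive, so by Eq.~(\ref{dim}) $U_t$ increases with $w$ at fixed $\sigma$. The integral in Eq.~(\ref{sig}) therefore lies in $(0,U_t/p\,]$, which proves Eq.~(\ref{grad}). At $b=0$ the same monotonicity says that $U_t^0$ decreases with the distance.

By Eq.~(\ref{grad}), $\e^{\mu\sigma}U_t$ is nondecreasing in $\sigma$ at fixed $\rho$. It is thus enough to prove the lower bound in Eq.~(\ref{heat}) at $\sigma=\rho$ and the upper bound at $\sigma=2\pi-\rho$.

For either sign of $b$, put $\Phi_t(x)=\e^{\mu^2t-\mu r}U^0_t(x,o)$. Since $\Delta r=2p\cot r$, the singular terms cancel in
\[
(\partial_t+H)\Phi_t=2\mu\,\e^{\mu^2t-\mu r}\,\partial_rU^0_t(x,o).
\]
The function $\Phi_t$ is Lipschitz and $H\Phi_t$ is bounded, so $\Phi_t$ lies in the domain of $H$. The right side is $\le0$ for $b>0$ and $\ge0$ for $b<0$. Apply Duhamel's formula from a time $t_0>0$, use the positivity of $U$, and let $t_0\to0$, so that $\Phi_{t_0}$ tends to the delta function at $o$. We obtain
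\[
U_t(x,o)\ge\Phi_t(x)\quad(b>0),\qquad U_t(x,o)\le\Phi_t(x)\quad(b<0).
\]
The pair $(x,o)$ has $\sigma=\rho$, so the first inequality is the required lower bound. The antipodal map sends $(b,\sigma,\rho)$ to $(-b,2\pi-\sigma,\rho)$. For $b>0$ the second inequality therefore gives $U_t\le\e^{\mu^2t+\mu\rho}U_t^0$ at $\sigma=2\pi-\rho$, which is the required upper bound.

For optimality, integrate $U_t$ and $\e^{\mu^2t-\mu\sigma}U_t^0$ over $x,y$ in a cap $S$ and let $t\to0$. By strong continuity of the semigroups the limits are $|S|$ and $\int_S\e^{-2\mu r}$. Their ratio tends to $1$ as $S$ shrinks to $o$, and to $\e^{2\pi\mu}$ as $S$ shrinks to the antipode. This proves Result 4.

Nowak, Sj\"ogren and Szarek \cite{NSS} proved that for $0<t\le1$ the free kernel lies between two constant multiples of
\[
t^{-d/2}\,(t+\pi-\rho)^{-(d-1)/2}\,\e^{-\rho^2/4t}.
\]
By Eq.~(\ref{heat}) the same holds for $U_t$. The singular potential changes neither the Gaussian exponent nor the behavior at antipodal points.

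\paragraph{The density of a filled shell.}
Let $D_n(r)=P_n(x,x)$, for any real $a\ge-1/2$. On the diagonal $\rho=0$ and $\sigma=2r$, and the point $(\sigma,\tau w)$ corresponds to $r'=r$, $\xi=2\tau-1$. Equations (\ref{sig}) and (\ref{shell}) give
\begin{equation}
D_n'(r)=-\frac{2b}{\Omega\sin^{2p}r}\sum_{l=0}^Nm_l\,\kappa_l\,R_{p+l}(r)^2,\qquad
\kappa_l=\int_0^1\tau^aC_l(2\tau-1)\,d\tau .
\label{dens}
\end{equation}
Clearly $\kappa_0=1/p$. The operator $(1-\xi^2)^{-a}\partial_\xi(1-\xi^2)^{a+1}\partial_\xi$ multiplies $C_l$ by $-l(l+2a+1)$ and $(1-\xi)^{-a}$ by $a(a+1)$. Green's identity for this pair has the boundary term $2^{a+1}a$ at $\xi=1$ and none at $\xi=-1$. Hence
\begin{equation}
\kappa_l=\frac{a}{(a+l)(a+l+1)},\qquad l\ge1 .
\end{equation}
Let $b>0$. For $a\ge0$ every term of Eq.~(\ref{dens}) is $\le0$, and the first has only isolated zeros. For $a<0$ and $n\ge2$, $D_n'$ is negative near $r=0$. It is positive at a node of $R_p$, because $\kappa_l<0$ for $l\ge1$ and $R_{p+N}$ has no nodes. We have shown:

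\begin{quote}
{\bf Result 5.} Let $b>0$. If $a\ge0$, that is $d\ge3$, every $D_n$ is strictly decreasing on $[0,\pi]$. If $-1/2\le a<0$, in particular on $S^2$, no $D_n$ with $n\ge2$ is monotone.
\end{quote}

On $S^d$ with $d\ge3$, every normalized eigenfunction of level $n$ therefore obeys $|\psi(x)|^2\le D_n(0)=c_p^2/\Omega$, and the $l=0$ state attains this value at $o$. For $a=0$ only the $S$ wave remains in Eq.~(\ref{dens}). The flat three-dimensional version of that relation, and the monotonicity it implies, are due to March \cite{March}; see also Ref.~\cite{HL}.

\section{Discussion and concluding remarks}

The case $b=0$ provides a check. Equation (\ref{sig}) then says that $G_p$ does not depend on $\sigma$, so it may be evaluated at $w=0$. Equation (\ref{main}) reduces to
\[
G_p=\frac{\Gamma(p+s)\Gamma(p-s)}{(4\pi)^{d/2}\,\Gamma(d/2)}\;\F\Big(p+s,\,p-s;\,\frac d2;\,\cos^2\frac\rho2\Big),\qquad s^2=\epsilon,
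\]
the known free Green function of the sphere \cite{CDD}. Equation (\ref{dim}) becomes the familiar step from $d$ to $d+2$. Its flat Coulomb version appears in Ref.~\cite{Hostler}.

The case $a=0$ is the one proposed in Ref.~\cite{CK} for the baryon spectrum. On $S^3$, Result 2 shows that its $S$-wave solutions give the propagation in all angular momenta. For example, expanding Eq.~(\ref{S3}) near the diagonal at $0<r<\pi$ gives
\[
G_1=\frac1{4\pi\rho}+\frac{\Pi_1}{4\pi^2}\big[\varphi'\chi'+(\epsilon+2b\cot r)\varphi\chi\big](r)+O(\rho).
\]
The second term is the regularized Green function that enters the level equation when a contact interaction is added off the center, although such an interaction mixes all partial waves.

Results 1, 3 and 5 hold for all real $a\ge-1/2$, while Result 4 has been proved for integer dimensions. Hyperbolic space, where there is also a continuous spectrum, has not been treated here.

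\end{document}
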